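\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddbar}{i\partial\bar\partial}

\begin{document}

\begin{center}
{\Large\bf A direct proof of the logarithmic continuity of solutions\\[2pt] to complex Monge-Amp\`ere equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the estimate of Guo, Phong, Tong and Wang for the modulus of continuity of K\"ahler potentials whose volume density lies in $L^1(\log L)^p$, $p>n$, with the exponent $(p-n)/n$. The solution is compared with one of its translates in one coordinate ball. No regularization, stability theorem or iteration is used, and the $L^\infty$ estimate is obtained along the way.
\end{abstract}

\section{Introduction}

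Yau's solution of the Calabi conjecture \cite{Y} produces a K\"ahler potential for each smooth volume form of the right total mass. One would like to know how much control of the potential survives when the volume form obeys only an integral bound. Ko\l odziej proved that a suitable Orlicz bound makes the potential bounded and continuous \cite{K}, and that an $L^q$ bound with $q>1$ makes it H\"older continuous \cite{K1}. Under a bound in $L^1(\log L)^p$, Guo, Phong, Tong and Wang \cite{GPTW} found a logarithmic modulus of continuity, and used it to bound diameters. Our purpose is to give a simpler proof of their estimate.

Throughout, $(X,\omega_0)$ is a connected compact K\"ahler manifold of dimension $n$, with distance function $d$. We are given smooth real functions $u$ and $F$ satisfying
\begin{equation}\label{MA}
\omega:=\omega_0+\ddbar u>0,\qquad \omega^n=e^F\omega_0^n,\qquad \inf_X u=1,
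\end{equation}
and we write $\|e^F\|_{L^1(\log L)^p}=\int_X e^F|F|^p\,\omega_0^n$.

\begin{theorem}\label{main}
Let $p>n$ and $\alpha=\frac{p-n}{n}$. There is a constant $C$, determined by $n$, $p$, $(X,\omega_0)$ and an upper bound for $\|e^F\|_{L^1(\log L)^p}$, such that
\begin{equation}\label{est}
|u(x)-u(y)|\le \frac{C}{|\log d(x,y)|^{\alpha'}}
\end{equation}
for all distinct $x,y\in X$ and all $0<\alpha'\le\alpha$.
\end{theorem}

The main theorem of \cite{GPTW} is the case $\alpha'=\min\{\frac{p-n}{n},\frac{p}{n+1}\}$. The improvement to $\alpha'=\alpha$ is also known: see Liu \cite{L}, as well as the pluripotential approach of Guedj, Guenancia and Zeriahi \cite{GGZ}. Our contribution is the proof.

The argument of \cite{GPTW} follows the scheme of \cite{DDK}. The function $u$ is regularized by Demailly's method, and positivity is restored by a Kiselman-Legendre transform. The result is compared with $u$ by means of a family of auxiliary equations and a De Giorgi iteration. Finally, an argument from \cite{GKZ} converts a bound for averages into a pointwise bound. The later proofs known to us also combine a regularization with a stability estimate, as in the recent extension to big classes \cite{DZZ}. For Hessian equations with $L^q$ data, Cheng and Xu \cite{CX} and Chu and Liu \cite{CL} follow this plan with a sup-convolution as the regularization.

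Here we choose a pair of points maximizing, in essence,
\[
\Big(1-\frac{u(x)}{u(y)}\Big)\,|\log d(x,y)|^{\alpha},
\]
and call them $0$ and $h$ in a holomorphic chart. Translation by $h$ moves all points by comparable distances, and a bounded factor hardly affects a large logarithm. Hence, with $\varepsilon=1-u(0)/u(h)$, the function $u(z)-(1-\varepsilon)u(z+h)$ almost has a minimum at the origin. The Alexandrov-Bakelman-Pucci (ABP) principle then gives a lower bound for the measure of the set where $u(z+h)-u(z)$ is at least a fixed multiple of $\varepsilon$. The $L^2$ bound for $\nabla u$ gives an upper bound for the same measure, and comparing the two proves the theorem. Beyond calculus, we use only Yau's theorem, applied once, and the H\"ormander-Tian inequality. Both are used in \cite{GPTW} too.

The individual devices have a history. The use of the ABP principle for $L^\infty$ bounds goes back to Cheng and Yau, and we follow B\l ocki \cite{B} and Sz\'ekelyhidi \cite{Sz}. Combining it with an auxiliary equation weighted by $F$ is an idea of Chen and Cheng \cite{CC}, developed in \cite{GPT}. Our barrier, a bounded convex function of the auxiliary potential, is of the type used by Liu \cite{L}; see also \cite{GL}. Maximizing over pairs of points is a standard method for continuity estimates \cite{IL}, and translates already appear in Ko\l odziej's qualitative proof of continuity \cite{K}. What we have not seen before is the choice of the quotient above, which lets one local lemma yield both the $L^\infty$ estimate and \eqref{est}.

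Theorem \ref{main} is proved in Sections \ref{prelim} and \ref{proof}. Section \ref{holder}, which is not needed for it, explains how the same argument gives H\"older continuity for $L^q$ densities.

\medskip
\noindent{\em Convention:} a constant is {\em uniform} if it depends only on the data listed in Theorem \ref{main}. The letter $C$ stands for a positive uniform constant whose value can change at each occurrence.

\section{Preliminaries}\label{prelim}

We quote two classical results.

\begin{itemize}
\item (Yau \cite{Y}) If $f>0$ is smooth and $\int_X f\omega_0^n=\int_X\omega_0^n$, there is a smooth $\psi$ with $\omega_\psi:=\omega_0+\ddbar\psi>0$, $\omega_\psi^n=f\omega_0^n$ and $\sup_X\psi=0$.

\item (H\"ormander \cite{H}, Tian \cite{Ti}) There are $a>0$ and $C$, depending only on $(X,\omega_0)$, such that every smooth $\varphi$ with $\omega_0+\ddbar\varphi\ge0$ satisfies
\begin{equation}\label{HT}
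\int_X e^{a(\sup_X\varphi-\varphi)}\,\omega_0^n\le C.
\end{equation}
\end{itemize}

Next we fix coordinates. Let $B_r\subset\mathbb C^n$ be the ball of radius $r$ about $0$, and put $B=B_1$, $\beta=\ddbar|z|^2$ and $\tau_h(z)=z+h$. Take finitely many holomorphic charts with image $B_4$ whose unit balls cover $X$. Translating them, we obtain for each $x\in X$ a chart centered at $x$ whose image contains $\overline{B_2}$. Only these charts will be used. By compactness, there is $L\ge1$, depending only on $(X,\omega_0)$, such that in each of them
\begin{equation}\label{chart}
L^{-1}\beta\le\omega_0\le L\beta,\qquad \tau_h^*\omega_0\le\omega_0+L|h|\beta,\qquad d(z,z+h)\le L|h|.
\end{equation}
The first condition holds on $\overline{B_2}$, and the other two on $\overline B$ for $|h|\le1$. Enlarging $L$, we may also assume that every $y$ with $d(x,y)<1/L$ lies in the chart centered at $x$, with $|z(y)|\le L\,d(x,y)$. In a chart, integrals and the measure $|E|$ of a set refer to Lebesgue measure.

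The form of the ABP principle that we need is standard \cite{B,Sz}. We include its proof.

\begin{lemma}\label{ABP}
Let $v\in C^\infty(\overline B)$ satisfy $v(0)\le0$ and $v\ge s>0$ on $\partial B$. Let $\Gamma$ be the set of points of $B$ at which $v<s$ and the real Hessian $D^2v$ is nonnegative. Then
\[
s^{2n}|B|\le 4^n\int_\Gamma(\det v_{j\bar k})^2 .
\]
\end{lemma}

\begin{proof}
Let $\xi\in\mathbb R^{2n}$ with $|\xi|<s$. The function $v-\langle\xi,z\rangle$ is positive on $\partial B$ and nonpositive at $0$, so it has a nonpositive interior minimum. There $Dv=\xi$, $D^2v\ge0$ and $v<s$. Thus $Dv(\Gamma)\supset B_s$, and the area formula gives $s^{2n}|B|\le\int_\Gamma\det D^2v$. At a point of $\Gamma$, diagonalize $(v_{j\bar k})$ by a unitary change of the coordinates $z_j=x_j+iy_j$. By Hadamard's inequality,
\[
\det D^2v\le\prod_j v_{x_jx_j}v_{y_jy_j}\le\prod_j\Big(\frac{v_{x_jx_j}+v_{y_jy_j}}2\Big)^2=4^n(\det v_{j\bar k})^2.\qedhere
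\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The Monge-Amp\`ere equation enters only through the following lemma.

\begin{lemma}\label{key}
Let $0<s\le1$. Suppose that, in one of our charts, $w\in C^\infty(\overline B)$ satisfies
\[
w(0)=0,\qquad w\ge-s,\qquad \ddbar w\le\omega-4s\beta .
\]
Then $|\{w<2s\}|\ge\exp(-Cs^{-1/\alpha})$ for a uniform constant $C$.
\end{lemma}

\begin{proof}
Use Yau's theorem to solve
\begin{equation}\label{aux}
\omega_\psi^n=N^{-1}(1+F^2)^{p/2}\,\omega^n,\qquad \sup_X\psi=0.
\end{equation}
The normalizing constant $N$ is uniformly bounded above, since $(1+F^2)^{p/2}\le2^{p/2}(1+|F|^p)$. As $p>n$, we can fix a uniform $M\ge\alpha L$ with $N\alpha^{-n}M^{n-p}\le(a/4)^p$. Put
\[
T=Ms^{-1/\alpha},\qquad b=M^\alpha(T-\psi)^{-\alpha},\qquad \mu=\alpha M^\alpha(T-\psi)^{-\alpha-1}.
\]
Since $\psi\le0$, we have $0<b\le s$ and $0<\mu\le\alpha s/T\le s/L$. Moreover $b$ is a convex function of $\psi$ with derivative $\mu$, so
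\[
\ddbar b\ge\mu(\omega_\psi-\omega_0)\ge\mu\,\omega_\psi-s\beta .
\]

Apply Lemma \ref{ABP} to $v=w-b+3s|z|^2$, which is negative at $0$ and at least $s$ on $\partial B$. On the resulting set $\Gamma$ we have $w\le v+b<2s$ and
\begin{equation}\label{contact}
0\le\ddbar v\le\omega-\mu\,\omega_\psi .
\end{equation}
This has two consequences on $\Gamma$. The first is $\det v_{j\bar k}\le L^ne^F$. The second is $\mu^n\omega_\psi^n\le\omega^n$, which by \eqref{aux} and the identity $n(\alpha+1)=p$ gives
\[
|F|^p\le N\mu^{-n}=N\alpha^{-n}M^{n-p}(T-\psi)^p,\qquad\text{hence}\qquad 4F\le a(T-\psi).
\]
By Lemma \ref{ABP}, the Cauchy-Schwarz inequality and \eqref{HT},
\begin{equation}\label{CS}
s^{4n}\le C\Big(\int_\Gamma e^{2F}\Big)^2\le C|\Gamma|\int_\Gamma e^{4F}\le C|\Gamma|\,e^{aT}.
\end{equation}
The lemma follows, because $T=Ms^{-1/\alpha}$ and $1+|\log s|\le Cs^{-1/\alpha}$ for $0<s\le 1$.
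\end{proof}

We apply Lemma \ref{key} twice. The first application recovers Ko\l odziej's $L^\infty$ estimate.

\begin{lemma}\label{bound}
There is a uniform constant $C_0$ such that $1\le u\le C_0$ and $\int_X|\nabla u|_{\omega_0}^2\,\omega_0^n\le C_0$.
\end{lemma}

\begin{proof}
In the chart centered at a minimum point of $u$, Lemma \ref{key} applies with $w=u-1$ and $s=1/(4L)$. So the volume of $\{u<2\}$ has a uniform positive lower bound. Restricting the integral \eqref{HT} with $\varphi=u$ to this set gives $e^{a(\sup_Xu-2)}\le C$. Then, since $u>0$ and $\omega>0$,
\[
\int_X i\partial u\wedge\bar\partial u\wedge\omega_0^{n-1}=\int_X u\,(\omega_0-\omega)\wedge\omega_0^{n-1}\le\int_Xu\,\omega_0^n\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m(t)=|\log t|^{-\alpha}$ for $0<t\le1/e$, and $m(t)=1$ for $t\ge1/e$. This function is continuous and nondecreasing. As $t\to0$, we have $m(L^2t)/m(t)\to1$ and $t/m(t)\to0$. Hence there is a uniform $\delta_0\in(0,\frac1{eL})$ such that
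\begin{equation}\label{slow}
C_0\big(m(L^2t)-m(t)\big)\le\frac{m(t)}{5L},\qquad L^2t\le\frac{m(t)}{5L}\qquad\text{for }0<t<\delta_0.
\end{equation}
Define
\[
A=\sup_{x\ne y}\ \frac{1-u(x)/u(y)}{m(d(x,y))}.
\]
It suffices to bound $A$ uniformly. Indeed, $|u(x)-u(y)|\le C_0A\,m(d(x,y))$ by Lemma \ref{bound}, and $m(t)|\log t|^{\alpha'}\le C$ whenever $0<t\le\operatorname{diam}(X,\omega_0)$ and $0<\alpha'\le\alpha$.

We may assume $A\ge1$. As $u$ is smooth, the quotient defining $A$ extends continuously by zero to the diagonal. So $A$ is finite and is attained at a pair $x_0\ne y_0$. Set
\[
\delta=d(x_0,y_0),\qquad \varepsilon=A\,m(\delta)=1-\frac{u(x_0)}{u(y_0)}\in(0,1),\qquad s=\frac{\varepsilon}{5L}.
\]
If $\delta\ge\delta_0$, then $A\le1/m(\delta_0)$ and we are done. Otherwise, in the chart centered at $x_0$, the point $y_0$ has a coordinate $h$ with $|h|\le L\delta<1$. We claim that Lemma \ref{key} applies to
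\[
w(z)=u(z)-(1-\varepsilon)\,u(z+h),\qquad z\in\overline B.
\]

First, $w(0)=0$ by the definition of $\varepsilon$. Second, $d(z,z+h)\le L^2\delta$, so the definition of $A$ gives $u(z)\ge\big(1-A\,m(L^2\delta)\big)u(z+h)$. Together with \eqref{slow}, this shows that
\[
w(z)\ge-A\big(m(L^2\delta)-m(\delta)\big)\,u(z+h)\ge-\frac{A\,m(\delta)}{5L}=-s .
\]
Third, $\tau_h^*\omega>0$, and $L|h|\le L^2\delta\le s$ by \eqref{slow} and $A\ge1$. So by \eqref{chart},
\[
\ddbar w\le\omega-\omega_0+(1-\varepsilon)\tau_h^*\omega_0\le\omega-\varepsilon\omega_0+s\beta\le\omega-4s\beta .
\]
This proves the claim.

On the set $\{w<2s\}$ we have, using $u\ge1$ and $\varepsilon\ge5s$,
\[
u(z+h)-u(z)=\varepsilon\,u(z+h)-w(z)>s .
\]
Therefore, by the fundamental theorem of calculus along segments and Lemma \ref{bound},
\begin{equation}\label{final}
s^2\,|\{w<2s\}|\le\int_B|u(z+h)-u(z)|^2\le|h|^2\int_{B_2}|Du|^2\le C\delta^2 .
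\end{equation}
Insert the lower bound of Lemma \ref{key} and take logarithms:
\[
2|\log\delta|\le C+2|\log s|+Cs^{-1/\alpha}\le Cs^{-1/\alpha}.
\]
Thus $s\le C\,m(\delta)$, and $A=5Ls/m(\delta)\le C$.
\end{proof}

\section{H\"older estimates}\label{holder}

Suppose now that $q>1$, put $q^*=q/(q-1)$, and let uniform constants depend on $n$, $q$, $(X,\omega_0)$ and an upper bound for $\|e^F\|_{L^q}$. Two substitutions in Section \ref{proof} give Ko\l odziej's estimate $|u(x)-u(y)|\le C\,d(x,y)^\gamma$ for some uniform $\gamma>0$ \cite{K1}.

In the proof of Lemma \ref{key}, replace \eqref{aux} by $\omega_\psi^n=N^{-1}e^{qF}\omega_0^n$, $\sup_X\psi=0$, and take
\[
M=\max\Big\{L,\frac{4n}{a(q-1)}\Big\},\qquad b=s\,e^{\psi/M},\qquad\mu=\frac bM .
\]
Again $0<b\le s$, $0<\mu\le s/L$, and $b$ is a convex function of $\psi$ with derivative $\mu$, so \eqref{contact} holds on $\Gamma$. It now gives $e^{(q-1)F}\le N\mu^{-n}$, hence $e^{4F}\le Cs^{-4n/(q-1)}e^{-a\psi}$ on $\Gamma$. Arguing as in \eqref{CS}, we find $|\{w<2s\}|\ge C^{-1}s^{4nq^*}$. Lemma \ref{bound} follows as before.

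In the proof of Theorem \ref{main}, take $m(t)=t^\gamma$, where $0<\gamma\le1/(1+2nq^*)$ is so small that $C_0(L^{2\gamma}-1)\le1/(5L)$. Then \eqref{slow} holds for a uniform $\delta_0$, and \eqref{final} becomes $s^{2+4nq^*}\le C\delta^2$. Hence $s\le C\delta^\gamma$ and $A\le C$, as required. This exponent depends on $C_0$ and $L$, so the argument does not recover the explicit H\"older exponents of \cite{DDK,GPTW}.

\begin{thebibliography}{99}
\small

\bibitem{B} Z. B\l ocki, {\em On the uniform estimate in the Calabi-Yau theorem, II}, Sci. China Math. 54 (2011), 1375--1377.

\bibitem{CC} X. Chen and J. Cheng, {\em On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{CX} J. Cheng and Y. Xu, {\em Regularization of $m$-subharmonic functions and H\"older continuity}, arXiv preprint, 2022.

\bibitem{CL} J. Chu and Y. Liu, {\em Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

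\bibitem{DZZ} Q.-T. Dang, L. Zhang and B. Zhou, {\em Uniqueness and stability of Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\bibitem{DDK} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko\l odziej and A. Zeriahi, {\em H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014), 619--647.

\bibitem{GGZ} V. Guedj, H. Guenancia and A. Zeriahi, {\em Diameter of K\"ahler currents}, arXiv:2310.20482.

\bibitem{GKZ} V. Guedj, S. Ko\l odziej and A. Zeriahi, {\em H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. 40 (2008), 1070--1080.

\bibitem{GL} V. Guedj and C. H. Lu, {\em Uniform estimates: from Yau to Ko\l odziej}, arXiv:2502.02313.

\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, {\em On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem{GPTW} B. Guo, D. H. Phong, F. Tong and C. Wang, {\em On the modulus of continuity of solutions to complex Monge-Amp\`ere equations}, arXiv:2112.02354.

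\bibitem{H} L. H\"ormander, {\em An introduction to complex analysis in several variables}, North-Holland, 1973.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{K} S. Ko\l odziej, {\em The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{K1} S. Ko\l odziej, {\em H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. 342 (2008), 379--386.

\bibitem{L} J. Liu, {\em On relative $L^\infty$ estimate for complex Monge-Amp\`ere equations}, arXiv:2410.04393.

\bibitem{Sz} G. Sz\'ekelyhidi, {\em Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{Ti} G. Tian, {\em On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

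\bibitem{Y} S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
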